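\documentclass[oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Recurrence and transience of long-range random walks:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{14cm}{\textbf{Abstract.} A symmetric random walk on $\Z^d$ with step probabilities of order $\|x\|^{-s}$ is recurrent exactly when $d\le 2$ and $s\ge 2d$. We give a short proof of this known theorem that needs neither characteristic functions nor electric networks. Transience for $s<2d$ holds because each step lowers the largest point probability $m$ of the walk by at least a constant times $m^{s/d}$. This part does not use symmetry. Recurrence follows from the inequalities of Chebyshev and Cauchy--Schwarz, by one computation for the line and the plane together.}
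\end{center}

{\let\thefootnote\relax\footnotetext{\textsl{MSC Class}: 60G50, 05C81, 60K35}}

\tableofcontents

\section{Introduction and main results}

Let $p$ be a probability mass function on $\Z^d$, let $X_1,X_2,\ldots$ be independent with law $p$, and put $S_n=X_1+\dots+X_n$, with $S_0=0$. We call $p$ symmetric if $p(x)=p(-x)$ for all $x$, and we write $\|\cdot\|$ for the Euclidean norm. For the simple random walk, P\'olya \cite{polya} proved that recurrence holds precisely in dimensions one and two. Long jumps can make the walk transient in these dimensions as well. If $p$ is symmetric and $p(x)=\Theta(\|x\|^{-s})$ for some $s>d$, then
\begin{equation}\label{eq:dichotomy}
(S_n)\text{ is recurrent}\quad\Longleftrightarrow\quad d\in\{1,2\}\text{ and }s\ge 2d .
\end{equation}
This is the main result of B\"aumler's paper \cite{baumler}, where each direction is proved under a one-sided bound on $p$. In this note we prove it under the same one-sided bounds, by estimating $\p(S_n=0)$ directly.

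Several proofs of \eqref{eq:dichotomy} are known. The classical one combines the Fourier criterion for recurrence \cite{chungfuchs,spitzer} with upper and lower estimates on the characteristic function near the origin; see \cite{caputo,zhao} for such computations. Caputo, Faggionato and Gaudilli\`ere \cite{caputo} also give arguments based on flows and effective resistances. In \cite{baumler}, transience comes from a flow of finite energy. Recurrence in the plane is obtained there by rerouting the long edges along a randomly shifted hierarchy of paths, and then applying a theorem of Berger \cite{berger} on conductances with Cauchy tails. For $d=1$, Curien \cite[Theorem 2.7]{curien} gives a probabilistic proof, which uses a single big jump for transience and a truncated variance for recurrence.

Our first statement is \cite[Theorem 1.1]{baumler} with the symmetry assumption removed.

\begin{theorem}\label{theo:transience}
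Let $d\ge1$, $c>0$ and $s<2d$. If $p(x)\ge c\|x\|^{-s}$ for all but finitely many $x\in\Z^d$, then $(S_n)$ is transient.
\end{theorem}

The reason is the following. Let $m$ be the largest point probability of $S_n$. The law of $S_{n+1}$ at a given site is an average of values of the law of $S_n$. These values sum to one, so any $2/m$ of them fall short of $m$ by at least $1$ in total. Each of the $2/m$ shortest admissible jumps has probability at least of order $m^{s/d}$, and so the maximum drops by this amount. Solutions of $m'=-m^{s/d}$ are integrable in time exactly when $s<2d$.

This is a discrete form of the nonlinear maximum principle for the fractional Laplacian \cite{cordoba,kiselev,constantin}, and the idea of deriving decay from a differential inequality for a norm goes back to Nash \cite{nash}. We do not know of an earlier use of this maximum principle to prove Theorem \ref{theo:transience}.

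The second statement is \cite[Theorem 1.2]{baumler}. It includes the critical exponent $s=2d$.

\begin{theorem}\label{theo:recurrence}
Let $d\in\{1,2\}$ and $C<\infty$. If $p$ is symmetric and $p(x)\le C\|x\|^{-2d}$ for every $x\ne0$, then $(S_n)$ is recurrent.
\end{theorem}

Here we show that, for large $n$, a ball with $O(n\log n)$ lattice points contains $S_n$ with probability at least $1/3$. This forces $\p(S_{2n}=0)$ to be at least of order $1/(n\log n)$. The tools are classical. Deducing recurrence from the probability of lying in a ball is the method of Chung and Ornstein \cite{chungornstein}; see also \cite{chunglindvall}. For $d=1$, truncation is used in \cite{curien}, and the Cauchy--Schwarz inequality in \cite[Section 2.2]{baumler}. What we add is the observation that, once the radius is chosen through the volume $n\log n$, the critical planar case needs nothing more. The construction of \cite[Section 2.3]{baumler} and Berger's theorem can both be dropped, and so can the comparison with the Cauchy law on the line.

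The two theorems give \eqref{eq:dichotomy} except when $d\ge3$ and $s\ge2d$. This case is covered by the following well-known fact, which we also prove so that no part of \eqref{eq:dichotomy} rests on a citation.

\begin{theorem}\label{theo:highdim}
Let $d\ge3$. If $p$ is positive on some translate of $\{0,1\}^d$, then $(S_n)$ is transient.
\end{theorem}

The whole proof of \eqref{eq:dichotomy} is in Section \ref{sec:walks}. In Section \ref{sec:networks} we recall how the consequences for electric networks and dependent percolation are obtained in \cite{baumler}.

\section{Random walks with power-law steps}\label{sec:walks}

Write $p_n(x)=\p(S_n=x)$. If $\rho$ is the probability that the walk ever returns to $0$, then the expected number of visits to $0$ is $\sum_{n\ge0}p_n(0)=\sum_{j\ge0}\rho^j$. Hence the walk is recurrent if and only if $\sum_n p_n(0)=\infty$. This is the only fact about recurrence that we use.

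\subsection{The proof of Theorem \ref{theo:transience}}

\begin{proof}[Proof of Theorem \ref{theo:transience}]
Put $m_n=\max_x p_n(x)\in(0,1]$ and $\alpha=s/d$. Since $p$ is summable and $s<2d$, we have $1<\alpha<2$. Among the points where the assumed lower bound holds, let $A_k$ consist of $k$ points closest to the origin. They have norm $O(k^{1/d})$, so there is $c_1>0$ such that $p\ge c_1k^{-\alpha}$ on $A_k$ for all $k\ge1$. For every $x\in\Z^d$,
\begin{equation}\label{eq:onestep}
m_n-p_{n+1}(x)=\sum_{z\in\Z^d}p(z)\bigl(m_n-p_n(x-z)\bigr)\ge c_1k^{-\alpha}\,(km_n-1).
\end{equation}
Indeed, all summands are non-negative, so we may keep only those with $z\in A_k$, and $\sum_{z\in A_k}p_n(x-z)\le1$. Choose $x$ to maximize $p_{n+1}$, and take $k=\lceil 2/m_n\rceil\le 3/m_n$. This gives $m_n-m_{n+1}\ge c_2m_n^{\alpha}$ with $c_2=3^{-\alpha}c_1$. As $t^{1-\alpha}$ is decreasing in $t$,
\[
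c_2\sum_{n=0}^\infty m_n\le\sum_{n=0}^\infty (m_n-m_{n+1})\,m_n^{1-\alpha}
\le\sum_{n=0}^\infty\int_{m_{n+1}}^{m_n}t^{1-\alpha}\,\md t\le\int_0^1t^{1-\alpha}\,\md t<\infty .
\]
Since $p_n(0)\le m_n$, the walk is transient.
\end{proof}

\subsection{The proof of Theorem \ref{theo:recurrence}}

\begin{proof}[Proof of Theorem \ref{theo:recurrence}]
Since $\sum_{\|x\|>r}\|x\|^{-2d}=O(r^{-d})$, there is $K\ge1$ with
\begin{equation}\label{eq:tail}
\p\bigl(\|X_1\|^d>t\bigr)\le K/t\qquad\text{for all }t\ge1 .
\end{equation}
For $n\ge2$, put $V=2Kn\log n$ and $R=V^{1/d}$. The truncated steps $Y_k=X_k\mathbf 1_{\{\|X_k\|\le R\}}$ are independent, and they have mean zero by symmetry. If $\|S_n\|>R$, then one of the first $n$ steps is longer than $R$, or $\|Y_1+\dots+Y_n\|>R$. A union bound and Chebyshev's inequality give
\[
\p(\|S_n\|>R)\le n\,\p(\|X_1\|>R)+\frac{n\,\E\bigl[\|Y_1\|^2\bigr]}{R^2}
=n\,\E\Bigl[\min\bigl(\|X_1\|/R,\,1\bigr)^2\Bigr].
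\]
As $d\le2$, replacing the last exponent $2$ by $d$ can only increase the right-hand side. So, by \eqref{eq:tail},
\[
\p(\|S_n\|>R)\le\frac nV\,\E\bigl[\min(\|X_1\|^d,V)\bigr]
=\frac nV\int_0^V\p\bigl(\|X_1\|^d>t\bigr)\,\md t\le\frac{1+K\log V}{2K\log n},
\]
and this bound tends to $1/2$ as $n\to\infty$. Thus, for all large $n$, the ball $B=\{x\in\Z^d:\|x\|\le R\}$ satisfies $\p(S_n\in B)\ge1/3$. It has at most $(3R)^d\le9V$ points. By symmetry and the Cauchy--Schwarz inequality,
\[
p_{2n}(0)=\sum_{x\in\Z^d}p_n(x)p_n(-x)\ge\sum_{x\in B}p_n(x)^2\ge\frac{\p(S_n\in B)^2}{|B|}\ge\frac1{162K\,n\log n}.
\]
The sum over $n$ diverges, so the walk is recurrent.
\end{proof}

\subsection{The proof of Theorem \ref{theo:highdim}}

\begin{proof}[Proof of Theorem \ref{theo:highdim}]
Let $u$ be the uniform law on the given cube, and pick $\eps\in(0,1)$ with $p\ge\eps u$. Independently for each step, toss a coin that shows heads with probability $\eps$. Draw the step from $u$ on heads, and from $(p-\eps u)/(1-\eps)$ on tails. Let $N_n$ be the number of heads in the first $n$ tosses.

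A sum of $k$ steps drawn from $u$ has independent coordinates, each a shifted $\mathrm{Bin}(k,\frac12)$ variable. The largest atom of this binomial law is $\prod_{i=1}^{\lceil k/2\rceil}\frac{2i-1}{2i}$, which is at most $(k+1)^{-1/2}$ because $(\frac{2i-1}{2i})^2\le\frac{2i-1}{2i+1}$. Conditioning on the coins and on the steps drawn on tails, we get $p_n(0)\le\E[(N_n+1)^{-d/2}]$. The process $(N_n)_{n\ge0}$ stays at each $k\ge0$ for a geometric time with mean $1/\eps$. Hence
\[
\sum_{n=0}^\infty p_n(0)\le\frac1\eps\sum_{k=0}^\infty(k+1)^{-d/2}<\infty .\qedhere
\]
\end{proof}

This completes the proof of \eqref{eq:dichotomy}.

\begin{remark}\normalfont
The first two proofs give more than was stated. The proof of recurrence uses only symmetry and the tail bound \eqref{eq:tail}. The proof of transience uses only the sizes of the atoms of $p$, and not their positions. Suppose that $p$ has infinite support, and let $q_1\ge q_2\ge\dots$ be these sizes. Letting $A_k$ carry the $k$ largest atoms, the argument for \eqref{eq:onestep} gives $m_n-m_{n+1}\ge q_{\lceil2/m_n\rceil}$. Therefore
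\[
\sum_{n=0}^\infty m_n\le\sum_{n=0}^\infty\frac{m_n^2-m_{n+1}^2}{q_{\lceil2/m_n\rceil}}
\le\int_0^1\frac{2t\,\md t}{q_{\lceil 2/t\rceil}}\le15\sum_{k=3}^\infty\frac1{k^3q_k},
\]
and the walk is transient whenever the last series converges. This holds on any countable group, without symmetry. For symmetric walks on $\Z$, Sandri\'c \cite[Theorem 2.1]{sandric} obtained the criterion $\sum_{k\ge1}1/(k^3p(k))<\infty$ by constructing a flow.
\end{remark}

\section{Random walks on networks and percolation clusters}\label{sec:networks}

The deductions in this section are those of \cite[Lemma 2.1, Corollary 3.1 and Lemma 3.2]{baumler}, and we claim no simplification of them. A network on $\Z^d$ assigns a weight $\omega_{\{x,y\}}\ge0$ to each pair of distinct points, with finite total weight at every vertex. Its random walk jumps from $x$ to $y$ with probability proportional to $\omega_{\{x,y\}}$. Isolated vertices count as recurrent. For $f:\Z^d\to\R$, put
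\[
\cE_\omega(f)=\sum_{\{x,y\}}\omega_{\{x,y\}}\bigl(f(x)-f(y)\bigr)^2 .
\]
We use Dirichlet's principle in the following form \cite[Theorem 2.12]{woess}: the component of a vertex $o$ is recurrent if and only if $\inf_f\cE_\omega(f)=0$, where $f$ ranges over the finitely supported functions with $f(o)=1$.

\begin{corollary}
\textup{(a)} Let $\omega$ be a network on $\Z^d$ with $\omega_{\{x,y\}}\ge c\|x-y\|^{-s}$ for all $x\ne y$, where $c>0$ and $d<s<2d$. Then $\omega$ is transient.

\textup{(b)} Let $d\in\{1,2\}$, and let $\omega_{\{x,y\}}\ge0$ be random weights with any joint law such that $\E[\omega_{\{x,y\}}]\le C\|x-y\|^{-2d}$ for all $x\ne y$. Then almost surely every component of $\omega$ is recurrent. In particular, this applies to deterministic weights.
\end{corollary}

\begin{proof}
Write $\cE_s$ for the energy of the network with weights $\|x-y\|^{-s}$. The walk on this network has independent steps with $p(x)$ proportional to $\|x\|^{-s}$. In (a) we have $\cE_\omega\ge c\,\cE_s$, and $\inf_f\cE_s(f)>0$ by Theorem \ref{theo:transience}.

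In (b), the total weight at each vertex has finite mean, so $\omega$ is almost surely a network. Fix $o\in\Z^d$. By Theorem \ref{theo:recurrence}, there are finitely supported functions $f_j$ with $f_j(o)=1$ and $\cE_{2d}(f_j)\to0$. Then $\E[\inf_j\cE_\omega(f_j)]\le C\inf_j\cE_{2d}(f_j)=0$, so the component of $o$ is almost surely recurrent. There are only countably many choices of $o$.
\end{proof}

Part (b) is the input for the results of \cite{baumler} on the weight-dependent random connection model. Further recurrent regimes of that model were recently found by B\"aumler, L\"uchtrath and M\"onch \cite{blm}.

\end{document}
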